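\documentclass[reqno]{amsart}

\usepackage{amssymb}

\renewcommand\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\fk{\mathfrak{k}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fg{\mathfrak{g}}
\newcommand\C{\mathbb{C}}
\newcommand\ca{\mathcal}
\newcommand\ti{\tilde}
\newcommand\tW{\widetilde W}
\newcommand\inv{^{-1}}
\newcommand\rel{_{\mathrm{rel}}}
\newcommand\com{_{\mathrm{com}}}
\newcommand\ad{\operatorname{ad}}
\newcommand\U{\operatorname{\mathbf{U}}}
\newcommand\ip[2]{\langle#1,#2\rangle}

\title[Orbits, cones, and the second derivative test]{Coadjoint
orbits, moment cones, and the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The inequalities of Berenstein and Sjamaar decide which coadjoint
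orbits of a subgroup lie in the projection of a coadjoint orbit of a
compact Lie group.  We derive them by minimizing a distance.  At a
minimum, the Cauchy-Schwarz inequality shows that two Schubert
varieties have a single common point, and the second derivative test
shows that they are transverse there.  No invariant theory, convexity
theorem or moving lemma is used.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Suppose that $f\colon\ti K\to K$ is a homomorphism of compact
connected Lie groups with finite kernel, and write
$f^*\colon\fk^*\to\ti\fk^*$ for the restriction map.  This paper is
about the following question.

\begin{enumerate}
\item\label{item;problem}
Given coadjoint orbits $\ti{\ca O}$ of $\ti K$ and $\ca O$ of $K$, when
is $\ti{\ca O}$ a subset of $f^*(\ca O)$?
\end{enumerate}

Heckman \cite{heckman} showed that for fixed $\ca O$ the solutions
form a convex polytope.  Klyachko \cite{klyachko} found its
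inequalities in the case of sums of Hermitian matrices.  Berenstein
and Sjamaar \cite[Theorem 3.1.1]{bs} found them in general, in terms of
the Schubert calculus of the two groups.  Our aim is to give a short
proof of their theorem.

The necessity of the inequalities is a minimax argument, which goes
back to Hersch and Zwahlen \cite{hz} and Helmke and Rosenthal
\cite{hr}, and we follow it.  The difficulty is sufficiency.  The proof
in \cite{bs} passes to integral orbits by means of the convexity
theorem and its link with representation theory.  It then applies the
Borel-Weil theorem, the Hilbert-Mumford criterion and Kleiman's
transversality theorem, and finally discards the intersections of
positive dimension.  The sharper results of Belkale and Kumar \cite{bk}
and Ressayre \cite{ressayre}, surveyed by Brion \cite{brion}, also rest
on geometric invariant theory.  Kapovich, Leeb and Millson \cite{klm}
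treat sums of orbits by means of convex functions on symmetric spaces.
For Hermitian matrices there are also a self-contained account by
Berline, Vergne and Walter \cite{bvw} and an elementary proof of the
honeycomb criterion by Moitra, Postnikov and Woodruff \cite{mpw}.

We argue as follows.  Up to a sign, question \eqref{item;problem} asks
whether $\ti\mu+f^*\mu$ can vanish as $\ti\mu$ and $\mu$ range over two
orbits.  If it cannot, make it as short as possible and call its
negative $\chi$.  The first derivative test produces two Schubert
varieties through $\chi$, inside the adjoint orbit $K\chi$.  They have
no other common point, by the Cauchy-Schwarz inequality.  They are
transverse, because a common normal vector could be used to shorten
$\chi$.  So their intersection number is $1$, and the inequality
attached to them fails by $|\chi|^2$.  Singular and irrational orbits
need no separate treatment.

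The idea of studying the norm of a moment map is due to Kirwan
\cite{kirwan} and Ness \cite{ness}.  The closest earlier work that we
know is that of Paradan \cite{paradan}, who obtains inequalities from
the minimum of this norm by using Kirwan's stratification theorem and
the openness of the minimal stratum.  Second-order conditions on the
boundary of the polytope were used by Horn \cite{horn}, and for linear
actions by Vergne and Walter \cite{vw}, who combine them with Mumford's
description of the moment cone.  The uniqueness of our intersection
point corresponds to the uniqueness of the Harder-Narasimhan
filtration in Belkale's work \cite{belkale}, and the fact that
intersection number $1$ suffices is known from
\cite{belkale,bk,ressayre}.  Our contribution is the observation that,
for a product of orbits, all that is needed from these theories can be
checked by hand at one minimum point.  We do not address irredundancy
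of the inequalities or their translation into branching laws.

Section \ref{section;orbits} contains three elementary lemmas.  The
theorem is stated in Section \ref{subsection;cone} and proved in
Sections \ref{subsection;translate} and \ref{subsection;proof}.  The
rest of Sections \ref{section;results}--\ref{section;example} is
devoted to consequences, among them the scalar form of the criterion
and Klyachko's theorem.  The textbook facts on flag varieties that we
use are stated in Appendix \ref{section;flag}.

\section{Weyl chambers and adjoint orbits}\label{section;orbits}

Fix maximal tori $\ti T$ and $T$ with $f(\ti T)\subseteq T$, and a
system of positive roots for each group.  For $K$ we write $W$ for the
Weyl group, $R_+$ for the positive roots, $\ca C$ for the cone they
span, and $\ft_+$ for the closed positive chamber.  The positive and
negative Borel subgroups of $G=K^\C$ are $B$ and $B^-$.  A tilde marks
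the same object for $\ti K$.

We regard $\ti\fk$ as a subalgebra of $\fk$, and identify both with
their duals by means of an invariant inner product on $\fk$.  Then
$\ft_+^*=\ft_+$, and $f^*$ is the orthogonal projection
$\fk\to\ti\fk$.  It is $\ti K$-equivariant and maps $\ft$ to $\ti\ft$.
The adjoint action is written $(k,x)\mapsto kx$.

An element $\xi\in\ft$ acts on a vector of weight $\beta$ by the
scalar $i\beta(\xi)$.  Thus $\fk$ is the orthogonal sum of $\ft$ and
the planes $\fk_\alpha=\fk\cap(\fg_\alpha\oplus\fg_{-\alpha})$,
$\alpha\in R_+$, and $\ad\xi$ acts on $\fk_\alpha$ as $\alpha(\xi)$
times a fixed rotation through a right angle.

\subsection{The relative Weyl set}

We recall the definitions of \cite{bs}.  For $w\in W$ put
$\ti\ft_w=w\ft_+\cap\ti\ft$.  Let $W\com$ be the set of $w$ for which
$\ti\ft_w\cap\ti\ft_+$ has dimension $\dim\ti\ft$.  The Weyl group
$\overline W$ of the centralizer of $f(\ti T)$ fixes $\ti\ft$
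pointwise, so $\ti\ft_w$ depends only on the coset $\overline Ww$.
The \emph{relative Weyl set} $W\rel$ consists of the shortest elements
of the cosets in $\overline W\backslash W\com$, and the cones
$\ti\ft_v$ with $v\in W\rel$ are the \emph{cubicles}.  In \cite{bs} the
chambers are chosen so that $1\in W\com$; we shall not need this.

\begin{lemma}\label{lemma;cubicle}
The union of the cubicles is $\ti\ft_+$.  A vector $\nu\in\ti\ft$ lies
in $f^*(v\ca C)$ if and only if $\ip\nu\chi\ge0$ for all
$\chi\in\ti\ft_v$.
\end{lemma}

\begin{proof}
The finitely many closed cones $\ti\ft_w\cap\ti\ft_+$ cover
$\ti\ft_+$.  Those of full dimension cover a dense subset, and hence
everything.  Conversely, let $v\in W\rel$.  Since
$\ti\fg\subseteq\fg$, a positive root of $\ti K$ is the restriction of
a root of $K$, so it does not change sign on $\ti\ft_v$.  It is
positive somewhere on $\ti\ft_v$, because this cone meets the interior
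of $\ti\ft_+$.  Hence $\ti\ft_v\subseteq\ti\ft_+$.

The cone $f^*(v\ca C)$ is finitely generated and its dual cone in
$\ti\ft$ is $\ti\ft_v$.  The last assertion is therefore Farkas'
lemma.
\end{proof}

\subsection{Schubert varieties in an adjoint orbit}

An adjoint orbit of $K$ is a partial flag variety of $G$; see Appendix
\ref{section;flag}.  For $y\in\ft$ let $\Omega_y\subseteq Ky$ be the
closure of the Schubert cell $B^-y$.  It is smooth at $y$.  The tangent
space $T_y(Ky)=[\fk,y]$ is the sum of the $\fk_\alpha$ with
$\alpha(y)\ne0$.  For $\alpha\in R_+$ the root space $\fg_{-\alpha}$
fixes $y$ if $\alpha(y)\le0$.  If $\alpha(y)>0$, then $\fg_\alpha$
fixes $y$, so $\fg_{-\alpha}\cdot y=[\fk_\alpha,y]=\fk_\alpha$.  Hence
the orthogonal complement of $T_y\Omega_y$ in $T_y(Ky)$ is
$$
N_y=\bigoplus_{\alpha\in R_+,\ \alpha(y)<0}\fk_\alpha.
$$

The first lemma is the classical bound of Hersch and Zwahlen
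\cite{hz}, stated for an arbitrary group.

\begin{lemma}\label{lemma;bound}
Let $\lambda\in\ft_+$, $y\in\ft$ and $k\in K$.  Then
$\ip{k\lambda}z\le\ip\lambda y$ for all $z\in k\Omega_y$.
\end{lemma}

\begin{proof}
We may assume that $k=1$ and $z\in B^-y$.  Write $y=u\xi$ with
$u\in W$ and $\xi\in\ft_+$.  As $G=KB$ and $B$ fixes $\xi$, we have
$z=h\xi$ for some $h\in K\cap B^-uB$.  For fixed $h$ and $u$ the
desired inequality $\ip\lambda{h\xi}\le\ip\lambda{u\xi}$ is linear in
$\xi$.  Dominant weights span the cone $\ft_+$, so we may assume that
$\xi$ is the highest weight of an irreducible unitary $K$-module, with
unit highest weight vector $e$.  Then $\ip x\xi=(-ixe,e)$ for all
$x\in\fk$, whence $\ip\lambda{h\xi}=(-i\lambda he,he)$.  The unit
vector $he$ is a multiple of an element of $B^-ue$, so it involves only
weights in $u\xi-\ca C$.  On those weight spaces the Hermitian operator
$-i\lambda$ has eigenvalues at most $\ip\lambda{u\xi}$.
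\end{proof}

The second lemma says that moving $\mu$ along a normal vector
increases $\ip\chi\mu$ to second order.

\begin{lemma}\label{lemma;normal}
Let $\lambda\in\ft_+$ and $\mu\in K\lambda$, and let $\chi\in\fk$
commute with $\mu$.  Then there are $k\in K$ and $y\in\ft$ with
$\mu=k\lambda$ and $\chi=ky$, such that every nonzero $\eta\in kN_y$
can be written as
$$
\eta=[x,\mu],\qquad\text{where $x\in\fk$ and
$\ip\chi{[x,[x,\mu]]}>0$.}
$$
\end{lemma}

\begin{proof}
After a conjugation, $\mu=\lambda$.  Then $\chi$ lies in the Lie
algebra of the stabilizer $K_\lambda$, whose roots are those vanishing
on $\lambda$.  After a further conjugation by $K_\lambda$ we have
$\chi\in\ft$, and $\alpha(\chi)\ge0$ for all $\alpha\in R_+$ with
$\alpha(\lambda)=0$.  Take $k=1$ and $y=\chi$.  Every root occurring in
$N_y$ now satisfies $\alpha(\chi)<0<\alpha(\lambda)$.  Hence
$\ad\lambda$ is invertible on $N_y$, so $\eta=[x,\lambda]$ for a
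nonzero $x=\sum x_\alpha\in N_y$, and
$$
\ip\chi{[x,[x,\lambda]]}=-\ip{[x,\chi]}{[x,\lambda]}
=-\sum_\alpha\alpha(\chi)\alpha(\lambda)|x_\alpha|^2>0.\qedhere
$$
\end{proof}

\section{Main results}\label{section;results}

This section contains the statements.  The two theorems are proved in
Section \ref{section;nearest}.

\subsection{The moment cone}\label{subsection;cone}

The action of $\ti K\times K$ on $T^*K=K\times\fk^*$ by left and right
translations has moment map $\Phi(k,\xi)=\bigl(f^*(k\xi),-\xi\bigr)$.
The \emph{moment cone} $\Delta(T^*K)$ is the intersection of the image
of $\Phi$ with $\ti\ft^*_+\times\ft^*_+$.  Thus, for dominant
$\ti\lambda$ and $\lambda$,
\begin{equation}\label{equation;zero}
(\ti\lambda,\lambda)\in\Delta(T^*K)\iff
0\in\ti K\ti\lambda+f^*(K\lambda).
\end{equation}

Let $X=K/T=G/B$, and let $\phi\colon\ti X\to X$ be the map induced by
$f$.  Let $c_w\in H_{2l(w)}(X,\mathbb Z)$ be the class of the closure
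of $BwB/B$, and let $w_0$ be the longest element of $W$.  The
cohomology class $\sigma_w$ is the Poincar\'e dual of $c_{w_0w}$; it
vanishes on homology of degree other than $2l(w)$.  The Weyl group acts
on $X$ by $v(kT)=kv\inv T$ and on cohomology by
$v\sigma=(v\inv)^*\sigma$.  For
$(\ti w,w,v)\in\tW\times W\times W\rel$ put
$$
d(\ti w,w,v)=\phi^*(v\sigma_{wv})(\ti c_{\ti w_0\ti w}).
$$

\begin{theorem}\label{theorem;cone}
For $(\ti\lambda,\lambda)\in\ti\ft^*_+\times\ft^*_+$ the following
conditions are equivalent.
\begin{enumerate}
\item\label{item;cone}
$(\ti\lambda,\lambda)\in\Delta(T^*K)$.
\item\label{item;nonzero}
Every triple $(\ti w,w,v)\in\tW\times W\times W\rel$ with
$d(\ti w,w,v)\ne0$ satisfies
\begin{equation}\label{equation;inequal}
\ti w\inv\ti\lambda\in f^*(-w\inv\lambda+v\ca C).
\end{equation}
\item\label{item;one}
Every triple with $d(\ti w,w,v)=1$ satisfies \eqref{equation;inequal}.
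\end{enumerate}
\end{theorem}

The equivalence of \eqref{item;cone} and \eqref{item;nonzero} is the
main theorem of \cite{bs}.  By Lemma \ref{lemma;cubicle}, condition
\eqref{equation;inequal} says that
\begin{equation}\label{equation;paired}
\ip{\ti\lambda}{\ti w\chi}+\ip\lambda{w\chi}\ge0
\qquad\text{for all $\chi\in\ti\ft_v$.}
\end{equation}

\subsection{Corollaries}

Theorem \ref{theorem;cone} imposes finitely many linear inequalities,
so convexity is an outcome of the proof.

\begin{corollary}
$\Delta(T^*K)$ is a convex polyhedral cone.\qed
\end{corollary}

By \eqref{equation;zero}, $\ti K\ti\lambda\subseteq f^*(K\lambda)$ if
and only if $(-\ti w_0\ti\lambda,\lambda)\in\Delta(T^*K)$.  Replacing
$\ti w$ with $\ti w_0\ti w$ gives the answer to the question in the
introduction, in the form of \cite[Theorem 3.2.1]{bs}.

\begin{corollary}
For dominant $\ti\lambda$ and $\lambda$, the orbit $\ti K\ti\lambda$
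lies in $f^*(K\lambda)$ if and only if
$\ti w\inv\ti\lambda\in f^*(w\inv\lambda-v\ca C)$ whenever
$\phi^*(v\sigma_{wv})(\ti c_{\ti w})\ne0$.\qed
\end{corollary}

\subsection{Scalar inequalities}

Let $\chi\in\ti\ft$, $\ti y\in\tW\chi$ and $y\in W\chi$.  Then
$\ti\Omega_{\ti y}\subseteq\ti K\chi$ and $\Omega_y$ are both
subvarieties of $K\chi$.  We write $[\ti\Omega_{\ti y}]\cdot[\Omega_y]$
for their intersection number in $K\chi$, which is $0$ by convention
unless their dimensions are complementary.  Choose
$\chi_1,\dots,\chi_p\in\ti\ft_+$ so that each cubicle is the cone
spanned by some of them.  The next result is the scalar form of the
criterion; compare \cite[Theorem 3.3.1]{bs}.

\begin{theorem}\label{theorem;scalar}
A pair $(\ti\lambda,\lambda)\in\ti\ft^*_+\times\ft^*_+$ lies in
$\Delta(T^*K)$ if and only if
$$
\ip{\ti\lambda}{\ti y}+\ip\lambda y\ge0
$$
for all $j$ and all $\ti y\in\tW\chi_j$, $y\in W\chi_j$ with
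$[\ti\Omega_{\ti y}]\cdot[\Omega_y]\ne0$.  It is enough to impose the
inequalities for which this number is $1$.
\end{theorem}

\section{Nearest points}\label{section;nearest}

We first read the numbers $d(\ti w,w,v)$ on adjoint orbits, and then
carry out the minimization.  The labels (A1)--(A4) refer to Appendix
\ref{section;flag}.

\subsection{From flag varieties to orbits}\label{subsection;translate}

\begin{lemma}\label{lemma;translate}
Let $v\in W\rel$ and $\chi\in\ti\ft_v$.
\begin{enumerate}
\item\label{item;meet}
If $d(\ti w,w,v)\ne0$, then $\ti k\ti\Omega_{\ti w\chi}$ meets
$k\Omega_{w\chi}$ for all $\ti k\in\ti K$ and $k\in K$.
\item\label{item;lift}
For all $\ti y\in\tW\chi$ and $y\in W\chi$ there are $\ti w\in\tW$ and
$w\in W$ such that $\ti w\chi=\ti y$, $w\chi=y$ and
$d(\ti w,w,v)=[\ti\Omega_{\ti y}]\cdot[\Omega_y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $\xi=v\inv\chi$ is dominant for $K$, and $\chi$ is dominant
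for $\ti K$ by Lemma \ref{lemma;cubicle}.  Define
$$
\pi(kT)=k\xi,\qquad\ti\pi(\ti k\ti T)=\ti k\chi,\qquad
\phi_v(\ti k\ti T)=f(\ti k)vT.
$$
Then $\pi\circ\phi_v=\ti\pi$ as maps $\ti X\to K\chi$.  Let $X^u$ be
the closure of $B^-uB/B$; its class is $c_{w_0u}$.  Since
$\phi_v=v\inv\circ\phi$, we have
\begin{equation}\label{equation;d}
d(\ti w,w,v)=\sigma_{wv}\bigl((\phi_v)_*[\ti X^{\ti w}]\bigr).
\end{equation}
If this is nonzero, then $\phi_v(\ti k\ti X^{\ti w})$ meets $kX^{wv}$
by (A3).  Applying $\pi$ and using (A2) gives \eqref{item;meet}.

For \eqref{item;lift}, let $u$ be the shortest element with $u\xi=y$,
put $w=uv\inv$, and let $\ti w$ be the longest element with
$\ti w\chi=\ti y$.  By (A2), $\sigma_u$ is the pullback under $\pi$ of
the class dual to $\Omega_y$, and
$\pi_*(\phi_v)_*[\ti X^{\ti w}]=\ti\pi_*[\ti X^{\ti w}]
=[\ti\Omega_{\ti y}]$.  Now use \eqref{equation;d}.
\end{proof}

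\subsection{Proof of Theorem \ref{theorem;cone}}
\label{subsection;proof}

Assume \eqref{item;cone}, so that $\ti\lambda+f^*(k\lambda)=0$ for some
$k\in K$.  Let $d(\ti w,w,v)\ne0$ and $\chi\in\ti\ft_v$.  By Lemma
\ref{lemma;translate}\eqref{item;meet} there is a point
$z\in\ti\Omega_{\ti w\chi}\cap k\Omega_{w\chi}$.  It lies in $\ti\fk$,
so Lemma \ref{lemma;bound} for the two groups gives
$$
0=\ip{\ti\lambda}z+\ip{k\lambda}z
\le\ip{\ti\lambda}{\ti w\chi}+\ip\lambda{w\chi}.
$$
This is \eqref{equation;paired}.  Thus \eqref{item;cone} implies
\eqref{item;nonzero}, which trivially implies \eqref{item;one}.

Now assume that \eqref{item;cone} fails.  We shall show that
\eqref{item;one} fails.  Choose $\ti\mu\in\ti K\ti\lambda$ and
$\mu\in K\lambda$ so that
$$
\chi=-(\ti\mu+f^*\mu)
$$
has the least possible length.  By \eqref{equation;zero}, $\chi\ne0$.
Moving $\ti\mu$ and $\mu$ by the same element of $\ti K$, we arrange
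that $\chi\in\ti\ft_+$.  By Lemma \ref{lemma;cubicle},
$\chi\in\ti\ft_v$ for some $v\in W\rel$.  For any $\ti x\in\ti\fk$ and
$x\in\fk$ the curve
$$
\gamma(t)=\exp(t\ti x)\ti\mu+f^*\bigl(\exp(tx)\mu\bigr)
$$
has $\gamma(0)=-\chi$, and $|\gamma(t)|^2$ is minimal at $t=0$.

\emph{Step}~1: \emph{the two Schubert varieties.}  The first derivative
test gives
$$
0=\ip\chi{\gamma'(0)}=\ip{\ti x}{[\ti\mu,\chi]}+\ip x{[\mu,\chi]}
$$
for all $\ti x$ and $x$, so $\chi$ commutes with $\ti\mu$ and with
$\mu$.  Lemma \ref{lemma;normal}, applied to each group, provides
$\ti k\in\ti K$, $k\in K$, $\ti y\in\tW\chi$ and $y\in W\chi$ with
$$
\ti\mu=\ti k\ti\lambda,\qquad\mu=k\lambda,\qquad\chi=\ti k\ti y=ky.
$$
The subvarieties $\ti Z=\ti k\ti\Omega_{\ti y}$ and $Z=k\Omega_y$ of
$K\chi$ pass through $\chi$ and are smooth there.  Moreover,
\begin{equation}\label{equation;violate}
\ip{\ti\lambda}{\ti y}+\ip\lambda y=\ip{\ti\mu+f^*\mu}\chi=-|\chi|^2<0.
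\end{equation}

\emph{Step}~2: \emph{they meet only at $\chi$.}  Let $z\in\ti Z\cap Z$.
Then $z\in\ti\fk$, and Lemma \ref{lemma;bound} and
\eqref{equation;violate} give
$$
-\ip\chi z=\ip{\ti\mu}z+\ip\mu z
\le\ip{\ti\lambda}{\ti y}+\ip\lambda y=-|\chi|^2.
$$
Since $|z|=|\chi|$, the Cauchy-Schwarz inequality forces $z=\chi$.

\emph{Step}~3: \emph{they are transverse at $\chi$.}  Let
$\eta\in T_\chi(K\chi)=[\fk,\chi]$ be orthogonal to both $Z$ and
$\ti Z$.  By equivariance $f^*\eta$ lies in
$[\ti\fk,\chi]=T_\chi(\ti K\chi)$, and it is orthogonal to $\ti Z$.
Hence
\begin{equation}\label{equation;conormal}
\eta\in kN_y\qquad\text{and}\qquad f^*\eta\in\ti k\ti N_{\ti y}.
\end{equation}
We claim that \eqref{equation;conormal} implies $\eta=0$.  If not,
Lemma \ref{lemma;normal} lets us write $\eta=[x,\mu]$ and
$-f^*\eta=[\ti x,\ti\mu]$, with
$$
\ip\chi{[x,[x,\mu]]}>0\qquad\text{and}\qquad
\ip\chi{[\ti x,[\ti x,\ti\mu]]}\ge0.
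$$
(Take $\ti x=0$ if $f^*\eta=0$.)  The corresponding curve has
$\gamma'(0)=0$ and $\ip\chi{\gamma''(0)}>0$, so
$$
|\gamma(t)|^2=|\chi|^2-t^2\ip\chi{\gamma''(0)}+O(t^3)<|\chi|^2
$$
for small $t\ne0$.  This contradicts minimality and proves the claim.

By Steps 2 and 3 and (A4),
$[\ti\Omega_{\ti y}]\cdot[\Omega_y]=[\ti Z]\cdot[Z]=1$.  Lemma
\ref{lemma;translate}\eqref{item;lift} yields $\ti w$ and $w$ with
$\ti w\chi=\ti y$, $w\chi=y$ and $d(\ti w,w,v)=1$.  By
\eqref{equation;violate}, this triple violates
\eqref{equation;paired}.\qed

\subsection{Proof of Theorem \ref{theorem;scalar}}

Necessity follows from Theorem \ref{theorem;cone} and Lemma
\ref{lemma;translate}\eqref{item;lift}.  Suppose that
$(\ti\lambda,\lambda)\notin\Delta(T^*K)$, and keep the notation of the
previous proof.  Write $\chi=\sum a_j\chi_j$, summing over some of the
$\chi_j\in\ti\ft_v$ with coefficients $a_j>0$.  One of the terms,
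say $a\psi=a_j\chi_j$, has $\ip\chi\psi>0$.  Note that
$\chi-a\psi\in\ti\ft_v$.

No root of $K$ or $\ti K$ changes sign on $\ti\ft_v$, so every root
that is negative on $\psi$ is negative on $\chi$.  This has two
consequences.  First, $N_{w\psi}\subseteq N_y$ and
$\ti N_{\ti w\psi}\subseteq\ti N_{\ti y}$.  Second, every root that
vanishes on $\chi$ vanishes on $\psi$.  The stabilizers of $\chi$ in
$K$ and $\ti K$ are connected, so they fix $\psi$, and therefore
$\psi=kw\psi=\ti k\ti w\psi$.  It follows that
$$
\ip{\ti\lambda}{\ti w\psi}+\ip\lambda{w\psi}=-\ip\chi\psi<0,
$$
and that $\ti k\ti\Omega_{\ti w\psi}$ and $k\Omega_{w\psi}$ pass
through $\psi$.  They are transverse there in $K\psi$, because a common
normal vector satisfies \eqref{equation;conormal}.

Let $z$ be any common point.  As in Step 2,
$-\ip\chi z\le-\ip\chi\psi$.  Also $z\in\ti K\psi=\ti\Omega_\psi$ and
$\chi-a\psi$ is dominant, so Lemma \ref{lemma;bound} gives
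$\ip{\chi-a\psi}z\le\ip{\chi-a\psi}\psi$.  Adding these two
inequalities yields $\ip\psi z\ge|\psi|^2$, so $z=\psi$.  By (A4),
$[\ti\Omega_{\ti w\psi}]\cdot[\Omega_{w\psi}]=1$, and we have found a
violated inequality of the required form.\qed

\section{Example}\label{section;example}

\subsection{Klyachko's theorem}

Embed $\ti K=\U(n)$ diagonally in $K=\U(n)^m$, so that the restriction
map $f^*$ is addition.  The only cubicle is $\ti\ft_+$.  It is spanned
by the matrices $\chi_r=i\operatorname{diag}(1,\dots,1,0,\dots,0)$ of
rank $r=1,\dots,n$, together with $-\chi_n$.  The orbit $\ti K\chi_r$
is the Grassmannian of $r$-planes in $\C^n$, embedded diagonally in its
$m$th power $K\chi_r$.  For an $r$-element subset $I$ of
$\{1,\dots,n\}$, let $\Omega_I$ be the closure of the orbit of $\C^I$
under the lower triangular group.  Theorem \ref{theorem;scalar} becomes
the theorem of Klyachko \cite{klyachko}, with the refinement of Belkale
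\cite{belkale}.

\begin{corollary}
Let $\lambda_0,\dots,\lambda_m\in\mathbb R^n$ be weakly decreasing.
There are Hermitian matrices with these spectra and with sum zero if
and only if $\sum_{l,s}\lambda_{l,s}=0$ and
$$
\sum_{l=0}^m\sum_{s\in I_l}\lambda_{l,s}\ge0
$$
whenever $0<r<n$ and $I_0,\dots,I_m$ are $r$-element subsets such that
$[\Omega_{I_0}]\cdots[\Omega_{I_m}]$ is the class of a point.\qed
\end{corollary}

\appendix

\section{Flag varieties}\label{section;flag}

Besides the basic theory of roots and highest weights, we have used
the following standard facts.  For the Schubert classes of $G/P$ see
\cite[\S5]{bgg}, and for the classes of subvarieties see
\cite[Appendix B]{fulton}.

\begin{itemize}
\item[(A1)]
The action of $K$ on an adjoint orbit extends to a transitive action of
$G$.  The stabilizer of a point $y$ is the parabolic subgroup whose Lie
algebra is the sum of the eigenspaces of $-i\ad y$ in $\fg$ with
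nonnegative eigenvalues.  In particular, for $\chi\in\ti\fk$ the
inclusion $\ti K\chi\subseteq K\chi$ is a $\ti G$-equivariant embedding
of smooth projective varieties.
\item[(A2)]
For $\xi\in\ft_+$ the map $\pi\colon X\to K\xi$, $kT\mapsto k\xi$, is
$G$-equivariant, and it maps $X^u=\overline{B^-uB/B}$ onto
$\Omega_{u\xi}$.  Let $W_\xi$ be the stabilizer of $\xi$ in $W$.  If
$u$ is the shortest element of $uW_\xi$, then $\sigma_u$ is the
pullback of the Poincar\'e dual of $[\Omega_{u\xi}]$.  If $u$ is the
longest element of $uW_\xi$, then $\pi_*[X^u]=[\Omega_{u\xi}]$.
\item[(A3)]
An irreducible closed subvariety $Z$ of a smooth projective variety
$Y$ has a fundamental class $[Z]$, which is unchanged when $Z$ is
translated by a connected group of automorphisms of $Y$.  The
Poincar\'e dual of $[Z]$ restricts to zero on $Y\setminus Z$.
\item[(A4)]
Suppose that two such subvarieties $Z$ and $Z'$ have exactly one common
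point, that both are smooth there, and that their tangent spaces there
span that of $Y$.  Then their dimensions are complementary and
$[Z]\cdot[Z']=1$.
\end{itemize}

\section{Notation}

\begin{tabbing}
\indent\= $X^u$; $\Omega_y$; $N_y$\qquad\= \kill
\> $\ft_+$; $\ca C$ \> positive chamber; cone spanned by the positive
roots\\
\> $W\rel$; $\ti\ft_v$ \> relative Weyl set; cubicle
$v\ft_+\cap\ti\ft$\\
\> $X^u$; $\Omega_y$ \> closures of $B^-uB/B$ in $X$ and of $B^-y$ in
$Ky$\\
\> $N_y$ \> normal space to $\Omega_y$ in $Ky$ at $y$\\
\> $c_w$; $\sigma_w$ \> Schubert classes in homology and cohomology\\
\> $d(\ti w,w,v)$ \> the integer
$\phi^*(v\sigma_{wv})(\ti c_{\ti w_0\ti w})$
\end{tabbing}

\end{document}
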